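\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\tn}[1]{\left\|#1\right\|_{\T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Maps preserving unit distance in both directions]{Maps preserving unit distance in both directions\\ on finite-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

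\begin{abstract}
In every dimension at least six we construct a smooth, strictly convex normed space with an injective self-map which preserves distance one in both directions and whose range has diameter one. Hence Aleksandrov's conservative distance problem has a negative answer even for such maps, and surjectivity cannot be omitted from the theorem of Rassias and \v{S}emrl. We also determine all induced subgraphs, finite or infinite, of the unit distance graphs of these spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

One way of forgetting most of the structure of a normed space $X$ is to remember only which pairs of points are at distance one. What remains is the \emph{unit distance graph} of $X$, and it is natural to ask how much of the geometry is still enforced by it. The answer may depend on which maps of the graph one considers. Its endomorphisms are the maps $f\colon X\to X$ for which $\|x-y\|=1$ implies $\|f(x)-f(y)\|=1$. Its self-embeddings are the injective maps which preserve distance one \emph{in both directions}, meaning that the converse implication holds as well. Its automorphisms are the surjective self-embeddings. Beckman and Quarles~\cite{BQ} proved that in a finite-dimensional Euclidean space of dimension at least two all of these maps are isometries. The question of which other spaces behave in this way goes back to Aleksandrov~\cite{Al}, and is known as the conservative distance problem.

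Automorphisms are rigid. Rassias and \v{S}emrl~\cite{RS} showed that in dimension at least two, a surjective map preserving distance one in both directions changes every distance by less than one. If the space is finite-dimensional and strictly convex, then such a map is an isometry; see~\cite[Lemma~3.3]{QLL}. Endomorphisms of strictly convex planes are isometries too~\cite{Ge}. In higher dimensions this fails. Building on the theorem of Alon, Buci\'c and Davies~\cite{ABD} that a typical norm on $\R^d$ has chromatic number at most $2d$, Qi, Liu and Li~\cite[Theorem~5.1]{QLL} recently found, for every $d\geq 4$, a real analytic strictly convex norm whose unit distance graph retracts onto a finite clique. These counterexamples are colourings: they identify points, and they turn other distances into distance one. They do not decide the remaining case of self-embeddings, that is, whether surjectivity is needed in the results just quoted for finite-dimensional strictly convex spaces.

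In this article we show that it is needed. Call a norm \emph{regular} if it is infinitely differentiable away from the origin and its unit sphere is positively curved. Regular norms are smooth and strictly convex.

\begin{theorem}\label{thm:main}
For every $d\geq 6$ there are a regular norm on $\R^d$ and an injective map $f\colon\R^d\to\R^d$ such that for all $x,y\in\R^d$ we have $\|f(x)-f(y)\|\leq 1$, with equality if and only if $\|x-y\|=1$.
\end{theorem}

We obtain this from a complete description of the graphs which embed into our spaces. A graph $(V,E)$ is of \emph{countable type} if $|V|\leq 2^{\aleph_0}$ and $V^2\setminus E$ is a countable union of sets of the form $A\times B$. All countable graphs are of countable type, and so are the unit distance graphs of all separable metric spaces.

\begin{theorem}\label{thm:universal}
Let $d\geq 6$ and $2d\leq m\leq 2^{d-2}+1$. There are a $d$-dimensional space $X$ with a regular norm and a compact set $P\subseteq X$ of diameter one such that the following are equivalent for every graph $\Gamma$.
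\begin{enumerate}
\item $\Gamma$ is isomorphic to an induced subgraph of the unit distance graph of $X$.
\item $\Gamma$ is isomorphic to an induced subgraph of the unit distance graph of $P$.
\item $\Gamma$ is $m$-colourable and of countable type.
\end{enumerate}
\end{theorem}

It follows that injective maps preserving distance one in both directions can lower the dimension exponentially, and that a single space of dimension $4n+2$ receives such a map from every $n$-dimensional normed space (Corollaries~\ref{cor:dimension} and~\ref{cor:all}).

Our way of colouring $X$ is that of~\cite{ABD} and~\cite{QLL}. It combines the genericity method of Alon, Buci\'c and Sauermann~\cite{ABS} with the matrix version of the lonely runner problem solved in~\cite{ABD}. As in~\cite{QLL}, we start from the acute sets of Gerencs\'er and Harangi~\cite{GH}, and perturb a norm while keeping some unit vectors fixed. The difference is that the set $P$ now has to hold a copy of the whole space, so that continuum many unit vectors must be prescribed. To make room for them we use a screw motion to extend the points of an acute set to arcs at mutual distance one; antipodal families of arcs were studied earlier by Csik\'os, Kiss, Swanepoel and de~Wet~\cite{CKSW}. We then place a universal graph on a Cantor subset of these arcs which is so thin that the genericity argument survives.

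Notation and the one external result which we need are collected in Section~\ref{sect:prelims}. In Section~\ref{sect:set} we construct $P$, together with a first norm. In Section~\ref{sect:colour} this norm is perturbed and the resulting space is coloured. The theorems and their corollaries are derived in Section~\ref{sect:embed}.

\section{Preliminaries}\label{sect:prelims}

\subsection{Graphs}
A \emph{graph} is a pair $(V,E)$, where $E\subseteq V^2$ is symmetric and irreflexive. It is \emph{$m$-colourable} if $V$ is a union of $m$ sets none of which contains an edge. An \emph{embedding} is an isomorphism onto an induced subgraph. For a metric space $M$ we write $G(M)$ for its unit distance graph. If $M$ is separable, then $|M|\leq 2^{\aleph_0}$, and the pairs which are not edges form an open subset of $M^2$, hence a countable union of basic open rectangles. So $G(M)$ is of countable type. Both $m$-colourability and countable type pass to induced subgraphs.

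\subsection{Norms}
The Euclidean inner product and norm are denoted by $\langle\cdot,\cdot\rangle$ and $|\cdot|$. Other norms are denoted by $N$, possibly with an index. A norm $N$ which is $C^\infty$ away from $0$ is regular if and only if the Hessian of $N^2$ is positive definite away from $0$. It follows that every even, positively homogeneous function which is $C^\infty$ away from $0$, and sufficiently $C^2$-close to a regular norm on the unit sphere, is again a regular norm.

A set in Euclidean space is \emph{acute} if $\langle a-b,a-c\rangle>0$ for any three distinct elements $a,b,c$ of it.

\begin{theorem}[Gerencs\'er and Harangi~\cite{GH}]\label{thm:acute}
For every $n\geq 2$ there is an acute set of $2^{n-1}+1$ points in $\R^n$.
\end{theorem}

\subsection{Rational vector spaces and the circle}
We often regard $\R^d$ as a vector space over $\Q$. For a $\Q$-subspace $L$ and a finite set $I\subseteq\R^d$, we denote by $\rk_L(I)$ the dimension of the $\Q$-span of the image of $I$ in $\R^d/L$. We set $\T:=\R/\Z$. For $t$ in $\R$ or in $\T$ we write $\tn{t}$ for its distance from $\Z$.

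The following convention is in force until the end of Section~\ref{sect:colour}.

\begin{center}\fbox{
\begin{minipage}{.9\linewidth}
The integers $d$ and $m$ are fixed and satisfy $d\geq 6$ and $2d\leq m\leq 2^{d-2}+1$. The indices $i$ and $j$ range over $\{1,\dots,m\}$.
\end{minipage}}
\end{center}

\section{The universal set}\label{sect:set}

The aim of this section is to construct the set $P$ and the graph which it is meant to carry. We proceed in three steps:
\begin{enumerate}[label=(\roman*)]
\item we find $m$ arcs in $\R^d$, and a regular norm in which any two points on different arcs are at distance one;
\item we select a thin, rationally independent Cantor set on each arc;
\item we define a closed graph on the union of these sets into which all $m$-colourable graphs of countable type embed.
\end{enumerate}

\subsection{Arcs at mutual distance one}

We first choose the midpoints and the tangents of the arcs. The tangents are the velocities of a screw motion.

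\begin{lemma}\label{lem:screw}
There are vectors $p_i,\tau_i\in\R^d$ and linear functionals $\nu_{ij}=-\nu_{ji}$, for $i\neq j$, with the following properties.
\begin{enumerate}
\item The last coordinate of $p_i$ is $0$, the last coordinate of $\tau_i$ is $1$, and $\sum_i p_i=0$.
\item $\nu_{ij}(p_i-p_j)=1$, and $\nu_{ij}(p_j)<\nu_{ij}(p_k)<\nu_{ij}(p_i)$ for all $k\notin\{i,j\}$.
\item The vectors $\tau_i,\tau_j$ are linearly independent, and $\nu_{ij}(\tau_i)=\nu_{ij}(\tau_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:acute} there is an acute set $\{a_1,\dots,a_m\}\subseteq\R^{d-1}$. We translate it so that $\sum_i a_i=0$. The skew-symmetric matrices annihilating a given non-zero vector form a proper subspace of the space of all skew-symmetric matrices. Hence there is a skew-symmetric $J$ such that $Ja_1,\dots,Ja_m$ are distinct. Set
\[
p_i:=(a_i,0),\qquad \tau_i:=(Ja_i,1),\qquad
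\nu_{ij}(x,t):=\frac{\langle a_i-a_j,x\rangle+t\,\langle a_j,Ja_i\rangle}{|a_i-a_j|^2}.
\]
Item (1) is clear, and (2) is a restatement of acuteness. Skew-symmetry gives $\nu_{ji}=-\nu_{ij}$ as well as
\[
\langle a_i-a_j,Ja_i\rangle+\langle a_j,Ja_i\rangle=\langle a_i,Ja_i\rangle=0.
\]
Thus $\nu_{ij}(\tau_i)=0$, and consequently $\nu_{ij}(\tau_j)=-\nu_{ji}(\tau_j)=0$. The vectors $\tau_i$ and $\tau_j$ are distinct and have last coordinate $1$, so they are independent.
\end{proof}

We write $u_{ij}:=p_i-p_j$ for $i\neq j$. Items (1) and (2) imply that
\begin{equation}\label{eq:signs}
\nu_{ij}(p_i)>0>\nu_{ij}(p_j),\qquad\text{and}\qquad \nu_{ij}(u_{kl})<1\ \text{ whenever }(k,l)\neq(i,j).
\end{equation}
For a parameter $\varepsilon>0$ we consider the curves
\[
\gamma_i(s):=(1-\varepsilon s^2)\,p_i+s\,\tau_i .
\]
Note that the last coordinate of $\gamma_i(s)$ is $s$.

\begin{proposition}\label{prop:arcs}
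There are $\varepsilon>0$, $s_0>0$ and a regular norm $N_0$ on $\R^d$ such that for all $s,t\in[-s_0,s_0]$ and all $i\neq j$,
\[
N_0(\gamma_i(s)-\gamma_j(t))=1\qquad\text{and}\qquad N_0(\gamma_i(s)-\gamma_i(t))<1.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:signs} we can choose $\delta\in(0,\frac14)$ such that $\nu_{ij}(u_{kl})<1-2\delta$ whenever $(k,l)\neq(i,j)$. Choose $R>0$ with $|u_{ij}|^2<R^2/2$ for all $i\neq j$, and let $\Omega$ be the open Euclidean ball of radius $2R$ around $0$.

\textbf{Claim:} For all sufficiently small $\varepsilon>0$ there are smooth functions $F_{ij}\colon\Omega\to\R$, for $i\neq j$, such that
\begin{itemize}
\item $F_{ji}(x)=F_{ij}(-x)$ and $|F_{ij}(x)-\nu_{ij}(x)|<\delta$ for all $x\in\Omega$;
\item the Hessian of $F_{ij}$ is positive definite on $\Omega$;
\item $F_{ij}(\gamma_i(s)-\gamma_j(t))=1$ for all $s,t$ near $0$.
\end{itemize}

It suffices to construct $F_{ij}$ for $i<j$, and to define $F_{ji}$ by the first item. Let $Y$ be a complement of the span of $\tau_i$ and $\tau_j$ in the kernel of $\nu_{ij}$. Define $\Psi_\varepsilon\colon\R\times\R\times Y\times\R\to\R^d$ by
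\[
\Psi_\varepsilon(s,t,z,r):=\gamma_i(s)-\gamma_j(t)+z+r\,u_{ij}.
\]
For $\varepsilon=0$ this is an affine isomorphism sending $0$ to $u_{ij}$. Fix an open ball containing $\Psi_0^{-1}(\overline\Omega)$. Since $\Psi_\varepsilon-\Psi_0$ is $\varepsilon$ times a fixed polynomial map, for small $\varepsilon$ the map $\Psi_\varepsilon$ is a diffeomorphism from this ball onto a neighbourhood of $\overline\Omega$. Its inverse converges to $\Psi_0^{-1}$ in $C^2(\overline\Omega)$ as $\varepsilon\to0$. For $x\in\Omega$ with $\Psi_\varepsilon^{-1}(x)=(s,t,z,r)$ we set
\[
F_{ij}(x):=1+r+\varepsilon\,(|z|^2+r^2).
\]
The third item is then immediate. The numbers $A:=\nu_{ij}(p_i)$ and $B:=-\nu_{ij}(p_j)$ are positive by~\eqref{eq:signs}, and Lemma~\ref{lem:screw} yields $\nu_{ij}(x)=1-\varepsilon(As^2+Bt^2)+r$. Therefore
\[
F_{ij}=\nu_{ij}+\varepsilon\cdot(q\circ\Psi_\varepsilon^{-1}),\qquad\text{where } q(s,t,z,r):=As^2+Bt^2+|z|^2+r^2 .
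\]
The function $q\circ\Psi_0^{-1}$ has a constant positive definite Hessian, and $q\circ\Psi_\varepsilon^{-1}$ converges to it in $C^2(\overline\Omega)$. The remaining assertions of the claim follow.

We fix $\varepsilon$ as in the claim. Let $\theta\colon\R\to\R$ be a smooth convex function which vanishes on $(-\infty,1-\delta]$, has positive derivative on $(1-\delta,\infty)$, and satisfies $\theta(1)=1$. On $\Omega$ we define
\[
\Theta(x):=\theta\bigl(|x|^2/R^2\bigr)+\sum_{i\neq j}\theta(F_{ij}(x)).
\]
This function is smooth, even and convex. It vanishes near $0$, and it exceeds $1$ when $|x|>R$. Hence $\{\Theta\leq1\}$ is the unit ball of a norm $N_0$, whose unit sphere is $\{\Theta=1\}$. At a point of this sphere the gradient of $\Theta$ is non-zero, as the point is not a minimum of the convex function $\Theta$. Moreover, at least one summand is positive there. That summand has a positive definite Hessian, and so the same is true for $\Theta$. Thus $N_0$ is regular.

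By the choice of $\delta$ and $R$, all summands except $\theta(F_{ij})$ vanish in a neighbourhood of $u_{ij}$. Hence $\Theta(\gamma_i(s)-\gamma_j(t))=1$ for $s,t$ near $0$, and any sufficiently small $s_0$ has both required properties.
\end{proof}

We keep $\varepsilon$, $s_0$ and $N_0$ from Proposition~\ref{prop:arcs}.

\subsection{A universal graph on a Cantor set}

The existence of rationally independent Cantor sets is classical, see~\cite{My}. We need one with a bound on its covering numbers, which the usual construction provides.

\begin{lemma}\label{lem:cantor}
There is a Cantor set $D\subseteq[-s_0,s_0]$ which is linearly independent over $\Q$ and which, for every $g\geq1$, is covered by $2^g$ intervals of length at most $2^{-g^2}$.
\end{lemma}

\begin{proof}
Start with $[-s_0,s_0]$. At stage $g\geq1$ choose two interior points in each interval of the previous stage, in such a way that the $2^g$ chosen numbers are linearly independent over $\Q$. Surround them by disjoint closed intervals of positive length at most $2^{-g^2}$, contained in the intervals of the previous stage. By continuity these can be taken so short that no selection of one number from each of them satisfies a non-trivial linear relation with integer coefficients of absolute value at most $g$. Let $D$ consist of the points which belong to an interval of every stage. Any finitely many points of $D$ lie in distinct intervals at all late stages, so they satisfy no non-trivial integer relation.
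\end{proof}

We partition $D$ into Cantor sets $D_1,\dots,D_m$ and define
\[
P_i:=\gamma_i(D_i),\qquad P:=P_1\cup\dots\cup P_m,\qquad L:=\text{the $\Q$-span of $P$}.
\]
The last coordinate maps $P$ bijectively onto $D$. We note that:
\begin{itemize}
\item the $P_i$ are disjoint Cantor sets, and $P$ is linearly independent over $\Q$;
\item $P$ has diameter one with respect to $N_0$;
\item for every $g\geq 1$ the set $P$ is covered by $m2^g$ sets of Euclidean diameter $O(2^{-g^2})$.
\end{itemize}

Let $K:=(\{0,1\}^3)^{\N}$, and fix homeomorphisms $\kappa_i\colon K\to P_i$.

\begin{definition}\label{def:graph}
For $w=(a_n,b_n,c_n)_{n\in\N}$ and $w'=(a'_n,b'_n,c'_n)_{n\in\N}$ in $K$ we set
\[
\kappa_i(w)\sim\kappa_j(w')\quad\text{iff}\quad i\neq j\ \text{ and }\ a_nb'_n=a'_nb_n=0\ \text{ for all }n\in\N.
\]
Moreover, we set $Z:=\{x-y: x,y\in P,\ x\sim y\}$.
\end{definition}

The relation $\sim$ is symmetric, irreflexive and closed in $P^2$. Hence $Z$ is a compact subset of $L$ with $Z=-Z$, and by Proposition~\ref{prop:arcs} it lies in the unit sphere of $N_0$. Since $P$ is linearly independent over $\Q$, for all $x,y\in P$ we have
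\begin{equation}\label{eq:Z}
x-y\in Z\iff x\sim y.
\end{equation}

\begin{proposition}\label{prop:universal}
Every $m$-colourable graph of countable type embeds into $(P,\sim)$.
\end{proposition}

\begin{proof}
Let $(V,E)$ be such a graph, and let $i\colon V\to\{1,\dots,m\}$ be a proper colouring. Write $V^2\setminus E=\bigcup_{n\in\N}A_n\times B_n$. As $|V|\leq2^{\aleph_0}$, there are sets $C_n\subseteq V$, for $n\in\N$, which separate the points of $V$. Using indicator functions, define
\[
f(v):=\kappa_{i(v)}\bigl((1_{A_n}(v),1_{B_n}(v),1_{C_n}(v))_{n\in\N}\bigr).
\]
The sets $C_n$ make $f$ injective. If $(v,v')\in E$, then $i(v)\neq i(v')$, and neither $(v,v')$ nor $(v',v)$ lies in any $A_n\times B_n$. Thus $f(v)\sim f(v')$. If $(v,v')\notin E$, then $(v,v')\in A_n\times B_n$ for some $n$, and so $f(v)\not\sim f(v')$.
\end{proof}

\section{The final norm and its chromatic number}\label{sect:colour}

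The norm $N_0$ has too many unit vectors: it joins all points of $P_i$ to all points of $P_j$, and we have no good bound on its chromatic number. A single perturbation will remove both defects. It keeps the vectors of $Z$ on the unit sphere, and makes all other unit vectors sparse modulo $L$.

\subsection{Perturbing the norm}

\begin{proposition}\label{prop:generic}
There is a regular norm $N\leq N_0$ which equals $1$ on $Z$ and has the following property. If $I$ is a finite set of unit vectors of $N$ which is disjoint from $Z$ and contains no pair of opposite vectors, then
\begin{equation}\label{eq:sparse}
|I|\leq d\cdot\rk_L(I).
\end{equation}
In particular, $Z$ is the set of all unit vectors of $N$ which lie in $L$.
\end{proposition}

\begin{proof}
The last statement follows by applying~\eqref{eq:sparse} to singletons.

Let $S$ be the unit sphere of $N_0$, and let $\pi(x):=x/N_0(x)$ for $x\neq0$. Let $\Hc$ be the set of all even, non-negative functions in $C^\infty(S)$ which vanish on $Z$. It is closed in the Fr\'echet space $C^\infty(S)$, and hence completely metrizable. For $h\in\Hc$ we set $N_h(0):=0$ and
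\[
N_h(x):=N_0(x)\bigl(1-h(\pi(x))\bigr)\qquad(x\neq0).
\]
The set $\Hc_0$ of those $h$ for which $N_h$ is a regular norm is open in $\Hc$ and contains $0$. Thus $\Hc_0$ is a non-empty Baire space. Every $N_h$ is at most $N_0$ and equals $1$ on $Z$. We show that~\eqref{eq:sparse} fails only for a meagre set of $h\in\Hc_0$.

Suppose that it fails for $N_h$ and $I=\{u_1,\dots,u_n\}$, so that $n>dk$ for $k:=\rk_L(I)$. Then for some $r\geq 0$ there are rational matrices $A,B$ and a tuple
\[
w=(y_1,\dots,y_k,x_1,\dots,x_r)\in(\R^d)^k\times P^r
\]
such that $u_l=u_l(w)$ for all $l\leq n$, where
\[
u_l(w):=\sum_{a=1}^k A_{la}\,y_a+\sum_{a=1}^r B_{la}\,x_a .
\]
A unit vector of $N_h$ is determined by its direction. Hence $\pi(u_l)\notin Z$, and $\pi(u_l)\neq\pm\pi(u_{l'})$ for $l\neq l'$. Consequently there is an integer $M\geq1$ such that, for all $a\leq k$ and all $l\neq l'$,
\begin{equation}\label{eq:compact}
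\begin{gathered}
|y_a|\leq M,\qquad 1/M\leq N_0(u_l(w))\leq M,\\
\dist(\pi(u_l(w)),Z)\geq 1/M,\qquad |\pi(u_l(w))\pm\pi(u_{l'}(w))|\geq 1/M .
\end{gathered}
\end{equation}

There are only countably many choices of $(n,k,r,A,B,M)$ with $n>dk$. Fix one of them. Let $W$ be the compact set of all $w\in(\R^d)^k\times P^r$ satisfying~\eqref{eq:compact}, and put
\[
\Bc:=\{h\in\Hc_0:\text{ there is }w\in W\text{ with }N_h(u_l(w))=1\text{ for all }l\leq n\}.
\]
As $W$ is compact, $\Bc$ is closed in $\Hc_0$. It remains to show that $\Bc$ has empty interior.

For a single $w\in W$, the $n$ pairs $\pm\pi(u_l(w))$ are distinct and avoid the closed set $Z$. So there are $n$ functions in $\Hc$, each of which is positive on a different one of these pairs and zero on the others. Their matrix of values remains invertible in a neighbourhood of $w$. By compactness we obtain $e_1,\dots,e_q\in\Hc$ such that the $n\times q$ matrix
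\[
E(w):=\bigl(e_a(\pi(u_l(w)))\bigr)_{l\leq n,\,a\leq q}
\]
has rank $n$ for every $w\in W$. Again by compactness, its $n$-th singular value is bounded away from zero on $W$.

Let $h\in\Hc_0$ be given. For $t\in[0,1]^q$ set $h_t:=h+\sum_a t_ae_a\in\Hc$. The equations $N_{h_t}(u_l(w))=1$, for $l\leq n$, are equivalent to
\begin{equation}\label{eq:linear}
E(w)\,t=b(w),\qquad\text{where } b_l(w):=1-\frac{1}{N_0(u_l(w))}-h(\pi(u_l(w))).
\end{equation}
Both $E$ and $b$ are Lipschitz on $W$. Let $W'\subseteq W$ have diameter at most $\eta$, and let $w_0\in W'$. Every $t\in[0,1]^q$ which solves~\eqref{eq:linear} for some $w\in W'$ satisfies $|E(w_0)t-b(w_0)|=O(\eta)$. By the bound on the singular values, these $t$ lie in a set of Lebesgue measure $O(\eta^n)$, uniformly in $W'$.

Now take $\eta=2^{-g^2}$. By the covering property of $P$, the set $W$ is a union of $O(\eta^{-dk}2^{rg})$ sets of diameter at most $\eta$, with a constant independent of $g$. Hence the set of all $t\in[0,1]^q$ for which~\eqref{eq:linear} has a solution $w\in W$ has outer measure
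\[
O\bigl(\eta^{\,n-dk}\,2^{rg}\bigr)=O\bigl(2^{rg-g^2}\bigr).
\]
Letting $g\to\infty$, we see that it is a null set. Thus there are arbitrarily small $t$ with $h_t\in\Hc_0\setminus\Bc$, which completes the proof.
\end{proof}

From now on $X$ denotes $\R^d$ equipped with a norm $N$ as in Proposition~\ref{prop:generic}.

\begin{corollary}\label{cor:P}
As a subset of $X$, the set $P$ has diameter one, and $G(P)=(P,\sim)$.
\end{corollary}

\begin{proof}
Let $x,y\in P$. Then $N(x-y)\leq N_0(x-y)\leq1$. Since $x-y\in L$, we have $N(x-y)=1$ if and only if $x-y\in Z$. By~\eqref{eq:Z} this means that $x\sim y$, and such pairs exist.
\end{proof}

\subsection{Colouring the space}

The next lemma is a form of the matrix lonely runner theorem of Alon, Buci\'c and Davies~\cite{ABD}, and we claim no novelty for it. We prove it in the version which we need, with arbitrary shifts $b_l$. The choice of weights in the proof is the standard scaling argument of Barthe~\cite{Ba} and Forster~\cite{Fo}.

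\begin{lemma}\label{lem:runner}
Let $v_1,\dots,v_n$ span $\Q^k$, and assume that every subfamily of rank $r$ has at most $dr$ members. Let $b_1,\dots,b_n\in\R$ and $0<\delta<\frac1{2d}$. Then there is $\xi\in\R^k$ such that $\tn{\langle\xi,v_l\rangle+b_l}>\delta$ for all $l\leq n$.
\end{lemma}

\begin{proof}
Choose $\alpha,\beta$ with $2\delta<\alpha<\beta<1/d$. For $t\in[0,\infty)^n$ let
\[
Q(t):=\sum_l e^{t_l}v_lv_l^{\mathsf T},\qquad \Phi(t):=\log\det Q(t)-\beta\sum_l t_l .
\]
Given $t$, select a basis $(v_l)_{l\in B}$ greedily, in order of decreasing $t_l$. For every $s\geq0$ the number of $l\in B$ with $t_l>s$ is the rank of $(v_l)_{t_l>s}$, which is at least $|\{l:t_l>s\}|/d$. Integrating over $s$ gives $\sum_{l\in B}t_l\geq\frac1d\sum_lt_l$. By the Cauchy--Binet formula,
\[
\Phi(t)\geq \Bigl(\frac1d-\beta\Bigr)\sum_l t_l-C
\]
for a constant $C$ independent of $t$. Hence $\Phi$ attains its minimum on $[0,\infty)^n$ at some point $t$, and there all its partial derivatives are non-negative. With $\omega_l:=e^{t_l}$, $Q:=Q(t)$ and $q_l:=v_l^{\mathsf T}Q^{-1}v_l$, this says that
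\begin{equation}\label{eq:leverage}
\omega_lq_l\geq\beta\qquad\text{for all }l\leq n.
\end{equation}

Let $\rho\colon\R\to[0,\infty)$ be continuous and $1$-periodic with mean $\alpha$, and such that $\rho(s)=1$ whenever $\tn{s}\leq\delta$. Since $\rho-\alpha$ has mean zero, there is a $1$-periodic function $\varphi$ with $\varphi''=\rho-\alpha$. As the $v_l$ are rational, the function
\[
\xi\longmapsto\sum_l\omega_l\,\varphi(\langle\xi,v_l\rangle+b_l)
\]
is periodic with respect to a lattice of full rank. It therefore attains its maximum at some $\xi\in\R^k$. There its Hessian
\[
H=\sum_l\omega_l\,\rho(\langle\xi,v_l\rangle+b_l)\,v_lv_l^{\mathsf T}-\alpha Q
\]
is negative semidefinite. If $\tn{\langle\xi,v_l\rangle+b_l}\leq\delta$ for some $l$, then for $y:=Q^{-1}v_l$ we obtain from~\eqref{eq:leverage} that
\[
y^{\mathsf T}Hy\geq\omega_lq_l^2-\alpha q_l\geq(\beta-\alpha)q_l>0,
\]
a contradiction.
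\end{proof}

\begin{proposition}\label{prop:colour}
The graph $G(X)$ is $m$-colourable.
\end{proposition}

\begin{proof}
Since $P$ is linearly independent over $\Q$, there is a $\Q$-linear map $\lambda\colon X\to\R$ which takes the value $i/m$ on $P_i$, for every $i$. Let $U$ contain one vector from each pair of opposite unit vectors outside $Z$.

Let $I=\{u_1,\dots,u_n\}$ be a non-empty finite subset of $U$, and let $0<\delta<\frac1{2d}$. Identify the $\Q$-span of the image of $I$ in $X/L$ with $\Q^k$. By~\eqref{eq:sparse}, Lemma~\ref{lem:runner} applies to the images $v_l$ of the $u_l$, with the shifts $b_l:=\lambda(u_l)$. Extending the functional $\langle\xi,\cdot\rangle$ to $X/L$, we obtain a $\Q$-linear map $\psi\colon X\to\R$ which vanishes on $L$ and satisfies
\[
\tn{\lambda(u)+\psi(u)}>\delta\qquad\text{for all }u\in I.
\]

The group homomorphisms $X\to\T$ which agree with $\lambda$ modulo $\Z$ on $L$ form a compact subset of $\T^X$. By the previous paragraph, the closed conditions $\tn{\chi(u)}\geq\delta$ on such a homomorphism $\chi$, for $u\in U$ and $\delta<\frac1{2d}$, have the finite intersection property. So one $\chi$ satisfies all of them, and
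\[
\tn{\chi(u)}\geq\frac1{2d}\geq\frac1m\qquad\text{for all }u\in U\cup(-U).
\]
Every other unit vector lies in $Z$, and is mapped by $\chi$ to $(i-j)/m$ for some $i\neq j$. Thus $\tn{\chi(u)}\geq1/m$ for all unit vectors $u$.

Finally, partition $\T$ into $m$ half-open arcs of length $1/m$, and colour $x\in X$ by the arc containing $\chi(x)$. If $x$ and $y$ have the same colour, then $\tn{\chi(x-y)}<1/m$, and so $N(x-y)\neq1$.
\end{proof}

\section{The embeddings}\label{sect:embed}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $X$ and $P$ as constructed above. By Corollary~\ref{cor:P} the set $P$ has diameter one. The graph $G(X)$ is of countable type, and it is $m$-colourable by Proposition~\ref{prop:colour}. Hence (1) implies (3). By Proposition~\ref{prop:universal} and Corollary~\ref{cor:P}, (3) implies (2). Clearly (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
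For $d\geq6$ we have $2d\leq2^{d-2}+1$, so Theorem~\ref{thm:universal} applies with $m=2d$. The graph $G(X)$ satisfies (1), and therefore there is an embedding $f$ of $G(X)$ into $G(P)$. Since $P$ has diameter one, $f$ is as required.
\end{proof}

Condition (3) of Theorem~\ref{thm:universal} does not mention the dimension. This has two consequences for maps between different spaces.

\begin{corollary}\label{cor:dimension}
Let $6\leq d\leq d'\leq2^{d-3}$. There are spaces $X$ and $X'$ with regular norms, of dimensions $d$ and $d'$, such that each of them admits an injective map into the other which preserves distance one in both directions.
\end{corollary}

\begin{proof}
The number $m:=2^{d-2}+1$ satisfies the assumptions of Theorem~\ref{thm:universal} for both $d$ and $d'$. The unit distance graphs of the two resulting spaces satisfy (3), and hence embed into one another.
\end{proof}

\begin{corollary}\label{cor:all}
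For every $n\geq1$ there is a space $X$ of dimension $4n+2$ with a regular norm such that every $n$-dimensional normed space admits an injective map into $X$ which preserves distance one in both directions and has a range of diameter one.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:universal} with $d=4n+2$ and $m=16^n+1$. It suffices to recall the standard argument that the unit distance graph of an $n$-dimensional normed space $Y$ is $9^n$-colourable. Let $C\subseteq Y$ be a maximal set with mutual distances at least $\frac12$, and assign to each $y\in Y$ a point $c(y)\in C$ at distance less than $\frac12$. If $\|y-y'\|=1$, then $0<\|c(y)-c(y')\|<2$. Comparing volumes shows that an open ball of radius $2$ contains at most $9^n$ points of $C$. So the countable set $C$ can be coloured greedily with $9^n$ colours in such a way that distinct points at distance less than $2$ get different colours. Composing this colouring with $c$ gives a proper colouring of $G(Y)$.
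\end{proof}

To summarize, self-embeddings of the unit distance graph of a strictly convex normed space are isometries in dimension two by~\cite{Ge}, and need not be isometries in any finite dimension at least six by Theorem~\ref{thm:main}. Our construction does not decide the dimensions three, four and five, where Theorem~\ref{thm:acute} supplies fewer than the $2d$ arcs needed for the colouring.

\end{document}
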